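\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

\title[Local rigidity of anisotropic isoparametric hypersurfaces]
{Local rigidity of anisotropic isoparametric hypersurfaces in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Ge and Ma proved that a complete hypersurface with constant anisotropic
principal curvatures is a hyperplane, a Wulff shape or a Wulff cylinder,
and suggested that completeness is superfluous for analytic anisotropies.
We remove completeness for an open dense set of smooth anisotropies which
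contains all analytic ones. We also replace the $n$ constancy conditions
by two: only the sum and the sum of the squares of the finite anisotropic
principal radii need be constant. Our open set is the largest one with
this property. For complete hypersurfaces the two conditions suffice for
every anisotropy.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

By an \emph{anisotropy} we mean a smooth function $F:\Sp^n\to\R^+$,
$n\ge2$, such that
\[
A_F:=D^2F+FI>0,
\]
where $D$ is the covariant derivative of the sphere. The set of
anisotropies carries the $C^\infty$ topology. The image $W_F$ of
$\phi(u):=DF_u+F(u)u$ is the \emph{Wulff shape}. Let $x:M\to\R^{n+1}$ be a
connected oriented smooth immersed hypersurface with Gauss map $\nu$. Its
$F$-\emph{Weingarten operator} $S_F$ is defined by
\[
dx\circ S_F=-d(\phi\circ\nu)=-A_F\circ d\nu .
\]
It is diagonalizable, with real eigenvalues $\lambda_1,\dots,\lambda_n$,
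the \emph{anisotropic principal curvatures}. If all of them are constant,
$M$ is \emph{anisotropic isoparametric}.

Besides hyperplanes, there are the following examples. Let
$E\subset\R^{n+1}$ be a subspace of dimension $k+1\ge2$, let
$\Sp^k=\Sp^n\cap E$, and let $t\ne0$. The hypersurface
\begin{equation}\label{model}
\Sp^k\times E^\perp\to\R^{n+1},\qquad (u,w)\mapsto w-t\phi(u),
\end{equation}
oriented by $\nu=u$, has curvatures $1/t$ and $0$ with multiplicities $k$
and $n-k$. It is homothetic to $W_F$ if $k=n$, and it is a Wulff cylinder
if $k<n$. We call $M$ \emph{standard} if it is an open part of a
hyperplane or of a translate of the oriented hypersurface (\ref{model}).

Ge and Ma \cite[Theorem 1.1]{GM} proved that complete anisotropic
isoparametric hypersurfaces are standard. They used an example of Palmer
to show that this can fail locally, and they closed their paper by
suggesting that the local statement holds when $F$ is analytic. He, Yin
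and Shen \cite{HYS} studied the problem in Finsler geometry and obtained
the classification for special norms, in particular for Randers norms.
He, Chen, Yin and Ren \cite{HCYR} developed the focal submanifold method
in Finsler space forms. Chen and He \cite{CH} pointed out that this method
requires global information, and gave further local examples with three
distinct curvatures. We know of no local classification for general
analytic $F$, or for generic smooth $F$.

We prove both, under a weaker curvature assumption. Call the numbers
$1/\lambda_i$ with $\lambda_i\neq0$ the \emph{anisotropic principal
radii}, and put
\[
R_1:=\sum_{\lambda_i\ne0}\frac1{\lambda_i},\qquad
R_2:=\sum_{\lambda_i\ne0}\frac1{\lambda_i^2},
\]
an empty sum being zero. Our main result is the following.

\begin{thm}\label{main}
There is an open and dense set $\U$ of anisotropies, containing every
real analytic anisotropy, with the following property. Suppose that
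$F\in\U$, or that $F$ is arbitrary and $M$ is complete. Then the following
are equivalent:
\begin{enumerate}
\item $R_1$ and $R_2$ are constant;
\item $M$ is anisotropic isoparametric;
\item $M$ is standard.
\end{enumerate}
\end{thm}

Thus the local classification holds for each analytic $F$ and for all
sufficiently $C^\infty$-small perturbations of it. The set $\U$ is defined
in Section \ref{radii} by a condition on the Taylor series of $F$. The
theorem is sharp in the following respects.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Every $F\notin\U$ is a $C^\infty$ limit of anisotropies which admit
nonstandard hypersurfaces with constant $R_1$ and $R_2$. Hence $\U$ is
the largest open set for which Theorem \ref{main} holds.
\item Every anisotropy is a $C^2$ limit of anisotropies for which every
$(\lambda_1,\dots,\lambda_n)\in\R^n$ is realized by a local anisotropic
isoparametric hypersurface.
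\item For every analytic $F$ there are nonstandard hypersurfaces with
constant $R_1$, and nonstandard hypersurfaces with constant $R_2$.
\end{enumerate}
\end{thm}

The Cartan-type identity of \cite{GM} is unavailable here, since the
individual curvatures may vary. Instead we show that a nonstandard
hypersurface gives a harmonic form of constant length for a K\"ahler
metric determined by $F$. In the analytic case such a form, even if it is
only a formal power series, extends to a ball of uniform size. Continuation
over a sphere then contradicts the symmetry of mixed volumes. Classical
models for this kind of continuation are the theorems of Calabi \cite{Ca}
on holomorphic isometries, Nomizu \cite{No} on Killing fields and Wallach
\cite{Wa} on minimal immersions of spheres. The extension theorem that we
need is proved in full in Section \ref{ext}.

\section{Anisotropic principal radii}\label{radii}

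In this section we reduce the problem to two equations on a sphere and
settle the complete case. For a great sphere $\Sp^k=\Sp^n\cap E$ and a
function $h$ on an open subset of it, write
\[
f:=F|_{\Sp^k},\qquad A_h:=D^2h+hI,\qquad B_h:=A_f^{-1}A_h,
\]
with derivatives taken on $\Sp^k$. The map $u\mapsto Dh_u+h(u)u$ has
differential $A_h$. So if $A_h$ is invertible, then
\begin{equation}\label{cyl}
(u,w)\mapsto Dh_u+h(u)u+w,\qquad w\in E^\perp,
\end{equation}
is a hypersurface with Gauss map $u$, whose radii are the eigenvalues of
$-B_h$. Conversely, we have the following.

\begin{lem}\label{split}
If $R_2$ is a positive constant, then $\nu$ is a submersion into a great
sphere $\Sp^k$, $k\ge1$, and $M$ is locally of the form (\ref{cyl}), with
$h\circ\nu=\langle x,\nu\rangle$.
\end{lem}

\begin{proof}
Every nonzero $\lambda_i$ satisfies $|\lambda_i|\ge R_2^{-1/2}$. By
continuity, $d\nu$ has constant rank $k\ge1$. We use the Gauss
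parametrization (cf.\ \cite{DG}). Locally $\nu$ is a submersion with
connected fibres onto a submanifold $\Sigma^k\subset\Sp^n$. Since
$d\langle x,\nu\rangle=\langle x,d\nu\rangle$, there is a function $h$ on
$\Sigma$ with
\[
x=h(\nu)\nu+\nabla h+w,
\]
where $w$ is normal to $\Sigma$ in $\Sp^n$. The immersion $x$ factors
through the map $(\nu,w)$ into the normal bundle of $\Sigma$, which has
dimension $n$. Hence $(\nu,w)$ is a local diffeomorphism.

The component of $dx$ tangent to $\Sigma$ is $K_w\circ d\nu$, where
$K_w=\nabla^2h+hI-T_w$ and $T_w$ is the shape operator of $\Sigma$. This
component is onto, so $K_w$ is invertible. Let $\tilde A>0$ be the
restriction of the quadratic form $A_F$ to $T\Sigma$. The definition of
$S_F$ gives $K_w\circ d\nu\circ S_F=-\tilde A\circ d\nu$. Thus the radii
are the eigenvalues of $-\tilde A^{-1}K_w$, and
\[
R_2=\big|\tilde A^{-1/2}(\nabla^2h+hI-T_w)\tilde A^{-1/2}\big|^2 .
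\]
At a fixed point of $\Sigma$ this is a quadratic polynomial in $w$ which
is constant on an open set. Its quadratic part vanishes, so $T_w=0$ for
all $w$. Hence $\Sigma$ is totally geodesic and $\tilde A=A_f$. The space
$E=\R\nu+\operatorname{im}d\nu$ is locally constant, hence constant.
\end{proof}

Now suppose that $R_1$ and $R_2$ are constant. If $R_2=0$, then $M$ lies
in a hyperplane. Otherwise put $t=R_1/k$. The eigenvalues of $B_{h+tf}$
are $t-1/\lambda_i$, so
\[
\tr B_{h+tf}=0,\qquad \tr B_{h+tf}^2=R_2-R_1^2/k=:\tau^2 .
\]
If $\tau=0$, then $t\ne0$ and $A_{h+tf}=0$. The $E$-component of
$x+t\phi\circ\nu$ is then constant, and $M$ is standard. Consequently, if
$M$ is not standard, then $k\ge2$ and $\psi=(h+tf)/\tau$ is a local
solution of
\begin{equation}\label{sys}
\tr B_\psi=0,\qquad \tr B_\psi^2=1 .
\end{equation}
Conversely, if $\psi$ solves (\ref{sys}), then (\ref{cyl}) with
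$h=\psi+2f$ is a nonstandard hypersurface with constant $R_1$ and $R_2$.

\begin{lem}\label{noglobal}
The system (\ref{sys}) has no solution defined on all of $\Sp^k$, $k\ge2$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the mixed discriminant. For smooth functions on
$\Sp^k$, the integral
$\int f_0\,\mathcal D(A_{f_1},\dots,A_{f_k})$ is symmetric in
$f_0,\dots,f_k$. This is the symmetry of mixed volumes
\cite[Chapter 5]{Sc}. Applying it to $\psi,\psi,f,\dots,f$ gives
\[
(k-1)\int_{\Sp^k}\psi\,\tr B_\psi\,\det A_f
=\int_{\Sp^k}f\,\big((\tr B_\psi)^2-\tr B_\psi^2\big)\det A_f .
\]
Under (\ref{sys}) the left side is zero and the right side is negative.
\end{proof}

\begin{pro}\label{complete}
For any $F$, a complete hypersurface with constant $R_1$ and $R_2$ is
standard.
\end{pro}

\begin{proof}
Suppose not. Since $E^\perp\subset\nu^\perp$, the $E^\perp$-component of
$x$ is a submersion. A connected component $M'$ of one of its fibres is a
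complete $k$-manifold, on which $dx=A_h\circ d\nu$. As $R_2$ is constant,
$A_h$ is bounded. So $\nu$ pulls the round metric back to a complete
metric on $M'$, and $\nu:M'\to\Sp^k$ is a covering. It is a diffeomorphism
because $k\ge2$. Then $h$ and $\psi$ are defined on all of $\Sp^k$,
contradicting Lemma \ref{noglobal}.
\end{proof}

To define $\U$, extend $F$ and $\psi$ homogeneously with degree one. For
an orthonormal basis $e=(e_0,\dots,e_k)$ of $E$ and $z\in\R^k$, put
\[
v(z)=F\Big(e_0+\sum z_ie_i\Big),\qquad u(z)=\psi\Big(e_0+\sum z_ie_i\Big).
\]
The Hessians of the extensions annihilate the radial direction. Hence
$B_\psi$ is conjugate to $B=(v_{ij})^{-1}(u_{ij})$, where subscripts
denote partial derivatives, and (\ref{sys}) becomes
\begin{equation}\label{aff}
\tr B=0,\qquad \tr B^2=1 .
\end{equation}
\emph{We let $\U$ be the set of all $F$ such that (\ref{aff}) has no formal
power series solution $u\in\R[[z]]$, for any $2\le k\le n$ and any
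orthonormal $(k+1)$-frame $e$.} By the above, for $F\in\U$ every
hypersurface with constant $R_1$ and $R_2$ is standard. The main task is
to show that $\U$ is open and contains the analytic anisotropies.

\section{Solutions of constant length}\label{ext}

This section is independent of the previous one. On a neighbourhood of $0$
in $\R^d$, $d\ge4$, consider the following smooth \emph{data}: a Riemannian
metric $g$, a Euclidean vector bundle of rank $N$ with a metric connection
$\nabla$, and a symmetric endomorphism $\mathcal R$ of the bundle.

\begin{thm}\label{extension}
Let $\beta$ be a formal power series section at $0$ such that
\[
\nabla^*\nabla\beta+\mathcal R\beta=0,\qquad |\beta|^2=1 .
\]
\begin{enumerate}
\item Each Taylor coefficient of $\beta$ has a bound depending only on
the data. The bound is uniform along any $C^\infty$-convergent sequence
of data.
\item If the data are analytic, then $\beta$ is the Taylor series of an
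analytic section on a neighbourhood of $0$ which does not depend on
$\beta$. If the data depend analytically on parameters, this
neighbourhood can be chosen locally uniformly in the parameters.
\end{enumerate}
\end{thm}

We shall parametrize formal solutions by spherical harmonics and bound
these by the spherical means of the squared length.

\subsection{A normal form}
Use normal coordinates $y$ and a radially parallel orthonormal frame.
Then $\nabla_i=\partial_i+\Gamma_i$ with $\Gamma_i$ skew-symmetric,
$\sum y_i\Gamma_i=0$ and $\sum_jg^{ij}y_j=y_i$. The $\R^N$-valued series
$b=(\det g)^{1/4}\beta$ satisfies
$\sum\nabla_ig^{ij}\nabla_jb=\mathcal R'b$, where $\mathcal R'-\mathcal R$
is a scalar function. Thus
\begin{equation}\label{eqb}
\Delta b=Pb,\qquad |b|^2=\sqrt{\det g}.
\end{equation}
Here $\Delta$ is the flat Laplacian, $P$ is symmetric for Lebesgue measure,
and up to a term of order zero
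\[
P=-\sum\partial_i\gamma^{ij}\partial_j-2\sum\Gamma^i\partial_i,\qquad
\gamma^{ij}=g^{ij}-\delta_{ij},\quad \Gamma^i=\sum_j g^{ij}\Gamma_j .
\]
We have $\sum_j\gamma^{ij}y_j=0$ and $\sum y_i\Gamma^i=0$. So $P$ is
tangent to the spheres $|y|=r$, and it is symmetric on each of them.
Differentiating these relations and using Euler's formula, we get for the
homogeneous parts of degree $m$
\begin{align*}
(m+1)\Gamma^i&=\sum_ky_k(\partial_k\Gamma^i-\partial_i\Gamma^k),\\
m(m+1)\gamma^{ij}&=\sum_{k,l}y_ky_l\big(\partial_k\partial_l\gamma^{ij}
+\partial_i\partial_j\gamma^{kl}-\partial_i\partial_l\gamma^{kj}
-\partial_k\partial_j\gamma^{il}\big).
\end{align*}
Also $\gamma^{ij}(0)=0$. Both brackets are skew in $(k,i)$, and the second
is skew in $(l,j)$ as well. Therefore, at the level of Taylor series,
\begin{equation}\label{P}
P=\sum_{Y,Y'}Y\,a_{YY'}(y)\,Y',
\end{equation}
where $Y,Y'$ run over the rotations $L_{ij}=y_i\partial_j-y_j\partial_i$
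and the constant $N\times N$ matrix units, and the
$a_{YY'}=\sum_\alpha a_{YY',\alpha}y^\alpha$ are scalar series.

For analytic data these series converge. For an analytic family of data
they extend holomorphically and boundedly to a fixed polydisc, locally in
the parameters, because normal coordinates and parallel frames solve
analytic ordinary differential equations. A dilation $y\mapsto\rho y$
replaces $a_{YY'}(y)$ by $\rho^2a_{YY'}(\rho y)$. Thus, given $R$ and
$\varepsilon>0$, after a locally uniform dilation we may assume in the
analytic case that
\begin{equation}\label{small}
\sum_{Y,Y',\alpha}|a_{YY',\alpha}|R^{|\alpha|}\le\varepsilon,\qquad
\sum_m|\Phi_m|\le2,
\end{equation}
where $\sum\Phi_mr^{2m}$ is the mean of $|b|^2$ over $|y|=r$.

\subsection{Formal solutions}
Let $H_\ell$ be the space of $\R^N$-valued homogeneous harmonic
polynomials of degree $\ell$, restricted to the unit sphere. Give
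$\mathcal H=\bigoplus H_\ell$ the inner product of $L^2$ for the uniform
probability measure. Put $\kappa=(d-2)/2\ge1$, and let $\Lambda$ act on
$H_\ell$ as $\ell+\kappa$. In polar coordinates a power series in $y$ is
an element of $\mathcal H[[r]]$ whose coefficient of $r^m$ lies in
$H_{\le m}$, and
\[
r^2\Delta=(r\partial_r+\kappa)^2-\Lambda^2 .
\]

Let $\mathcal A$ be the algebra of formal series
\[
T=\sum_{p,q\ge0}r^{p+q}T_{pq},\qquad
T_{pq}(H_\ell)\subset H_{\ell+p-q}\ \text{ for all }\ell .
\]
We say that $r^{p+q}T_{pq}$ has \emph{type} $(p,q)$ and \emph{degree}
$p+q$. Let $\vartheta$ be the derivation of $\mathcal A$ which multiplies
terms of type $(p,q)$ by $q$. Let $\mathcal J$ be the ideal of series all
of whose terms have $p,q\ge1$. The central element $r^2$ has type $(1,1)$.

For $h\in H_\ell$ the polynomial
$K_ih=2(\ell+\kappa)y_ih-|y|^2\partial_ih$ is harmonic. We call the
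following elements of $\mathcal A$ the \emph{generators}:
\begin{itemize}
\item $\Lambda$, the $L_{ij}$ and the matrix units, of type $(0,0)$;
\item $rK_i$, of type $(1,0)$, and $r\partial_i$, of type $(0,1)$.
\end{itemize}
Here $\partial_i$ is the map $H_\ell\to H_{\ell-1}$. For a generator $Y$
we have $\vartheta Y=q_YY$ with $q_Y\in\{0,1\}$, and
$[Y,\Lambda]\in\{0,\pm Y\}$. A direct computation gives
\[
[\partial_i,\partial_j]=[K_i,K_j]=0,\qquad
[\partial_i,K_j]=2\delta_{ij}\Lambda-2L_{ij},
\]
and $\partial_i$, $K_i$ transform as vectors under rotations. So the
commutator of two generators is a linear combination of generators,
possibly multiplied by $r^2$. Multiplication by $y_i$ is the element
\begin{equation}\label{yi}
y_i=\tfrac12(rK_i+r\partial_i)\Lambda^{-1}.
\end{equation}
Thus $P\in\mathcal A$ and $V:=r^2P/4\in\mathcal J$.

By induction on the degree, there is a unique $G\in1+\mathcal J$ with
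\begin{equation}\label{G}
(\vartheta+\Lambda)\vartheta G=VG .
\end{equation}
For $c=(c_\ell)\in\prod H_\ell$ put $\iota c=\sum r^\ell c_\ell$. For every
$T\in\mathcal A$,
\begin{equation}\label{euler}
(r\partial_r+\kappa)T\iota c=(2\vartheta T+\Lambda T)\iota c .
\end{equation}
Hence $G\iota c$ solves $r^2\Delta b=r^2Pb$. Every power series solution
$b$ has this form. Indeed, let $c_m$ be the $H_m$-component of its
coefficient of $r^m$. Then for each $m$ the coefficient of $r^m$ in
$b-G\iota c$ lies in $H_{<m}$. The first nonzero one would be annihilated
by $(m+\kappa)^2-\Lambda^2$, which is injective on $H_{<m}$.

Put $s=r^2$, and define symmetric operators $W_m$ by
\[
\langle G\iota c,G\iota c'\rangle=\sum_ms^m\langle W_mc,c'\rangle .
\]
A term $\langle G_{pq}c_\ell,G_{p'q'}c'_{\ell'}\rangle$ vanishes unless
$\ell+p-q=\ell'+p'-q'$. In that case it contributes to $s^m$ with
$m=\ell+p+q'=\ell'+p'+q$. Since $G\in1+\mathcal J$, it follows that
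\begin{equation}\label{block}
W_m=0\ \text{ on }H_{>m},\qquad W_m=I\ \text{ on }H_m,\qquad
W_m(H_{<m})\subset H_{<m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{extension}(1)]
Write $b=G\iota c$. By (\ref{block}),
\[
\|c_m\|^2=\Phi_m-\langle W_mc_{<m},c_{<m}\rangle .
\]
Both $\Phi_m$ and $W_m$ depend continuously on a finite jet of the data.
So do the operators $G_{pq}|_{H_\ell}$ and the Taylor coefficients of our
changes of coordinates and frame. The assertion follows by induction on
$m$.
\end{proof}

\subsection{Conjugation by $G$}
For $T\in\mathcal A$ define, using operator norms,
\[
|T|_0=\sum_{p,q}\|T_{pq}\|,\qquad
|T|_1=|\Lambda^{-1}T|_0+|T\Lambda^{-1}|_0,\qquad
|T|_2=|\Lambda^{-1}T\Lambda^{-1}|_0 .
\]
A superscript $J$ will mean that only terms of degree at most $J$ are
counted. With or without superscripts,
\[
|TT'|_0\le|T|_0|T'|_0,\qquad |TT''T'|_2\le|T|_1|T''|_0|T'|_1 .
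\]
Every generator satisfies $|Y|_1\le6$. For $L_{ij}$ this follows from
$\Lambda^2=\kappa^2-\sum_{i<j}L_{ij}^2$. For $rK_i$ and $r\partial_i$ it
follows from (\ref{yi}): the operators $\frac12K_i\Lambda^{-1}$ and
$\frac12\partial_i\Lambda^{-1}$ are the raising and lowering parts of
multiplication by a function bounded by $1$.

Let $j\in\{0,1\}$, and suppose that all terms of $T$ have $p\ge1$ and
$q>j$. Then
\begin{equation}\label{div}
|T|_1^J\le2\,|(\vartheta-j+\Lambda)T|_2^J .
\end{equation}
Indeed, the block of $T_{pq}$ from $H_\ell$ to $H_{\ell'}$ is multiplied by
$q-j+\ell'+\kappa=p-j+\ell+\kappa$, which is at least
$\max(\ell,\ell')+\kappa$.

Write $\wh T=G^{-1}TG$, and put
\[
Z=G^{-1}\vartheta G\in\mathcal J,\qquad
X=\wh\Lambda-\Lambda+2Z\in\mathcal J .
\]
The next lemma is an estimate in the spirit of Egorov's theorem.

\begin{lem}\label{egorov}
There are $R$ and $\varepsilon>0$, depending only on $d$ and $N$, such that
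(\ref{small}) implies $|Z|_1\le1$ and $|X|_1\le1$.
\end{lem}

\begin{proof}
For a generator $Y$ put $C_Y=[\wh Y,Z]$. We have
\begin{align}
(\vartheta+\Lambda)Z&=\wh V-(\wh\Lambda-\Lambda+Z)Z,\label{e1}\\
(\vartheta-q_Y)(\wh Y-Y)&=C_Y,\label{e2}\\
(\vartheta-q_Y+\Lambda)C_Y&=\wh{[Y,V]}-\wh{[Y,\Lambda]}\,Z-XC_Y.\label{e3}
\end{align}
Equation (\ref{e1}) is (\ref{G}), because
$\vartheta^2G=G(Z^2+\vartheta Z)$. Equation (\ref{e2}) is the Leibniz rule
for $G^{-1}YG$. To get (\ref{e3}), expand
\[
\vartheta C_Y=[q_Y\wh Y+C_Y,Z]+[\wh Y,\wh V-\wh\Lambda Z-Z^2].
\]
All terms of $\wh Y-Y=G^{-1}[Y,G-1]$ have $p\ge1$ and $q>q_Y$. By
(\ref{e2}) the same holds for $C_Y$, and $|\wh Y-Y|_1^J\le|C_Y|_1^J$.

Suppose first that
\begin{equation}\label{boot}
|Z|_1^{J-1}\le\tfrac1{12},\qquad |C_Y|_1^{J-1}\le\tfrac1{12}
\quad\text{for all generators }Y .
\end{equation}
Then $|\wh Y|_1^{J-1}\le7$. The Neumann series gives
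$|(\wh\Lambda\Lambda^{-1})^{-1}|_0^{J-1}\le2$, and so
$|\wh Y\wh\Lambda^{-1}|_0^{J-1}\le14$. By (\ref{yi}) and the identity
\[
[Y,Y'\Lambda^{-1}]=[Y,Y']\Lambda^{-1}-Y'\Lambda^{-1}[Y,\Lambda]\Lambda^{-1},
\]
the elements $y_i$ and $[Y,y_i]$ are fixed polynomials in $r^2$ and the
elements $Y'\Lambda^{-1}$, with $Y'$ a generator. Hence there is
$R=R(d,N)$ such that
\[
|\wh{y_i}|_0^{J-1}\le R/2,\qquad |\wh{[Y,y_i]}|_0^{J-1}\le R/2 .
\]
For a scalar series $a=\sum a_\alpha y^\alpha$, both $|\wh a|_0^{J-1}$ and
$|\wh{[Y,a]}|_0^{J-1}$ are then at most $\sum|a_\alpha|R^{|\alpha|}$, by the
Leibniz rule. Since $V$ contains the factor $r^2$, formulas (\ref{P}) and
(\ref{small}) give a constant $C=C(d,N)$ with
\begin{equation}\label{Vest}
|\wh V|_2^J\le C\varepsilon,\qquad |\wh{[Y,V]}|_2^J\le C\varepsilon .
\end{equation}

Choose $\varepsilon$ with $116C\varepsilon\le1/12$. We claim that
\[
|Z|_1^J\le4C\varepsilon,\qquad |C_Y|_1^J\le116C\varepsilon
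\]
for all $J$. Both left sides vanish for $J\le1$. If the claim holds for
$J-1$, then (\ref{boot}) and (\ref{Vest}) hold, and
$|\wh\Lambda-\Lambda+Z|_1^{J-1}$ and $|X|_1^{J-1}$ are at most $1/4$.
Elements of $\mathcal J$ have no terms of degree less than $2$. So
(\ref{div}), applied to (\ref{e1}) and then to (\ref{e3}), gives
\begin{align*}
|Z|_1^J&\le2\big(C\varepsilon+\tfrac14\cdot4C\varepsilon\big)=4C\varepsilon,\\
|C_Y|_1^J&\le2\big(C\varepsilon+7\cdot4C\varepsilon
+\tfrac14\cdot116C\varepsilon\big)=116C\varepsilon .
\end{align*}
This proves the claim. Now let $J\to\infty$.
\end{proof}

\subsection{Positivity}
From now on we assume (\ref{small}), with $R$ and $\varepsilon$ as in Lemma
\ref{egorov}. The coefficients of $W(s)=\sum W_ms^m$ need not be positive,
but multiplication by an exponential corrects this. For $\sigma>0$ write
\[
e^{\sigma s}W(s)=\sum_mQ_ms^m,\qquad
Q_m=\sum_{j=0}^m\frac{\sigma^{m-j}}{(m-j)!}\,W_j .
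\]
The symmetric operators $Q_m$ also have the block form (\ref{block}).

\begin{lem}\label{positive}
If $\sigma\ge2(m+\kappa)$, then $Q_m\ge I$ on $H_{\le m}$.
\end{lem}

\begin{proof}
Let $b=G\iota c$ and $b'=G\iota c'$ with $c,c'\in\mathcal H$. Since $P$ and
$\Lambda$ are symmetric, the equation gives
\[
(r\partial_r+2\kappa)\big(\langle r\partial_rb,b'\rangle
-\langle b,r\partial_rb'\rangle\big)=0 .
\]
The expression in the second bracket is a power series in $r$, so it
vanishes. Hence
$s\partial_s\langle b,b'\rangle=\langle r\partial_rb,b'\rangle$. By
(\ref{euler}), $r\partial_rb=G(\Lambda-\kappa+X)\iota c$. Moreover
$r^{p+q}X_{pq}\iota c=s^q\iota(X_{pq}c)$. With $X_q=\sum_pX_{pq}$ we obtain
\[
s\partial_sW=W\Big(\Lambda-\kappa+\sum_{q\ge1}s^qX_q\Big),
\]
and therefore
\begin{equation}\label{rec}
Q_m(m+\kappa-\Lambda)=\sigma Q_{m-1}+\sum_{q=1}^mQ_{m-q}X_q .
\end{equation}

Fix $\sigma$. For $1\le m\le\sigma/2-\kappa$ we show inductively that $Q_m$
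is invertible on $H_{\le m}$ with $\|Q_m^{-1}\|\le1$, and that
$Q_{m-1}=Q_mT_m$ for an operator $T_m$ on $H_{<m}$, extended by zero, with
$\|T_m\|\le1$. Note that $Q_0=I$ on $H_0$.

By induction, $Q_{m-q}=Q_{m-1}T_{m-1}\cdots T_{m-q+1}$. Let $\Pi$ be the
projection onto $H_{<m}$. Lemma \ref{egorov} gives
$\sum_q\|\Pi X_q\|\le m+\kappa\le\sigma/2$. So on $H_{<m}$ equation
(\ref{rec}) reads
\[
Q_m(m+\kappa-\Lambda)=Q_{m-1}(\sigma+\Theta),\qquad \|\Theta\|\le\sigma/2,
\]
where $\Theta=\sum_qT_{m-1}\cdots T_{m-q+1}\Pi X_q$. Set
$T_m=(m+\kappa-\Lambda)(\sigma+\Theta)^{-1}$ on $H_{<m}$. Then
$\|T_m\|\le2m/\sigma\le1$ and $Q_mT_m=Q_{m-1}$. Thus $Q_m$ is invertible on
$H_{<m}$, with inverse $T_mQ_{m-1}^{-1}$. Since $Q_m=I$ on $H_m$, the
induction is complete.

Now fix $m$ and let $\sigma$ vary in $[2(m+\kappa),\infty)$. We have shown
that $Q_m|_{H_{\le m}}$ never has an eigenvalue in $(-1,1)$. By continuity
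it suffices to prove that it is positive definite for large $\sigma$. By
(\ref{block}), its $(\ell,\ell')$ block is
\[
\delta_{\ell\ell'}\frac{\sigma^{m-\ell}}{(m-\ell)!}\,I
+O\big(\sigma^{m-1-\max(\ell,\ell')}\big).
\]
Multiply $Q_m$ on both sides by the operator which equals
$\sigma^{-(m-\ell)/2}$ on $H_\ell$. As $\sigma\to\infty$, the result tends
to the positive operator which equals $1/(m-\ell)!$ on $H_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}(2)]
Write $b=G\iota c$. Lemma \ref{positive} with $\sigma=2(m+\kappa)$ and
(\ref{small}) give
\[
\|c_m\|^2\le\langle Q_mc,c\rangle
=\sum_{j=0}^m\frac{\sigma^{m-j}}{(m-j)!}\,\Phi_j\le2e^{2(m+\kappa)} .
\]
Iterating $\vartheta G=GZ$, we find for $p,q\ge1$ that
\[
G_{pq}=\sum_{j\ge1}\ \sum
\frac{Z_{p_1q_1}\cdots Z_{p_jq_j}}{q_1(q_1+q_2)\cdots(q_1+\dots+q_j)},
\]
where the inner sum is over positive integers with $\sum p_i=p$ and
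$\sum q_i=q$. The denominator is at least $j!$. When a product is applied
to $H_\ell$, each factor acts on a subspace of $H_{\le\ell+p}$. Since
$|Z|_1\le1$, it follows that $\|G_{pq}|_{H_\ell}\|\le e^{\ell+p+\kappa}$.
Hence the homogeneous part $b_m=\sum_{\ell+p+q=m}G_{pq}c_\ell$ of $b$
satisfies
\[
\|b_m\|\le2(m+1)^2e^{2(m+\kappa)} .
\]
On $H_{\le m}$ the supremum norm is at most $(\dim H_{\le m})^{1/2}$ times
the $L^2$ norm, and this factor grows polynomially in $m$. By polarization,
the symmetric $m$-linear form associated with $b_m$ has norm at most
$e^m\sup|b_m|$. So $\sum b_m$ converges on a complex ball whose radius
depends only on $d$. Undoing the dilation and the changes of coordinates
and frame proves the assertion.
\end{proof}

\section{Proof of the main results}

We first connect the two preceding sections. Let $u$ be a formal solution
of (\ref{aff}), with $k\ge2$. On $\mathbb C^k$, with coordinates
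$z+\sqrt{-1}\,\theta$, consider
\[
g=\sum v_{ij}(dz_idz_j+d\theta_id\theta_j),\qquad
\beta=\sum u_{ij}\,dz_i\wedge d\theta_j .
\]
The metric $g$ is K\"ahler, with K\"ahler form
$\Omega=\sum v_{ij}\,dz_i\wedge d\theta_j$. It depends only on $F$ and the
frame $e$. The form $\beta$ is real, closed and of type $(1,1)$, and
(\ref{aff}) says that
\[
\langle\beta,\Omega\rangle=0,\qquad |\beta|^2=1 .
\]
A primitive $(1,1)$-form satisfies
$*\beta=-\beta\wedge\Omega^{k-2}/(k-2)!$, so $\beta$ is also coclosed. The
Weitzenb\"ock formula gives $\nabla^*\nabla\beta+\mathcal R\beta=0$, where
$\mathcal R$ is a symmetric endomorphism of the bundle of $2$-forms,
determined by the curvature of $g$. These are identities between jets, so
they hold for formal series. Thus Theorem \ref{extension} applies with
$d=2k$.

\begin{lem}\label{open}
The set $\U$ is open.
\end{lem}

\begin{proof}
Suppose that $F^{(m)}\notin\U$ and $F^{(m)}\to F$. Let $u^{(m)}$ be formal
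solutions for frames $e^{(m)}$, without constant or linear terms. After
passing to a subsequence, $k$ is fixed and $e^{(m)}\to e$. The K\"ahler
metrics then converge in $C^\infty$ near $0$. By Theorem
\ref{extension}(1), each Taylor coefficient of $u^{(m)}$ is bounded in $m$.
A diagonal subsequence converges coefficientwise, and its limit is a
formal solution of (\ref{aff}) for $F$ and $e$. Hence $F\notin\U$.
\end{proof}

\begin{lem}\label{analytic}
Every real analytic anisotropy belongs to $\U$.
\end{lem}

\begin{proof}
Suppose that $F$ is analytic and that (\ref{aff}) has a formal solution for
some orthonormal basis of a subspace $E$. The metric $g$ depends
analytically on the basis, which ranges over a compact manifold. By Theorem
\ref{extension}(2) there is $\rho>0$ such that, for every orthonormal basis
of $E$ and every formal solution $u$, the $u_{ij}$ are the Taylor series of
analytic functions on $|z|<\rho$. By the identity theorem and the
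Poincar\'e lemma, $u$ is the Taylor series of an analytic solution of
(\ref{aff}) on this ball.

Thus (\ref{sys}) has a local analytic solution on $\Sp^k$. Moreover, every
germ of an analytic solution, at any point, extends to the spherical cap of
radius $\arctan\rho$ about that point. So the solution can be continued
along every path. Since $k\ge2$, the sphere is simply connected, and the
monodromy theorem gives a solution on all of $\Sp^k$. This contradicts
Lemma \ref{noglobal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The partial sums of the expansion of $F$ in spherical harmonics converge to
$F$ in $C^\infty$, so analytic anisotropies are dense. By Lemmas \ref{open}
and \ref{analytic}, $\U$ is open and dense and contains all of them. The
implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. For $F\in\U$, the
implication $(1)\Rightarrow(3)$ was noted at the end of Section
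\ref{radii}. For complete $M$ it is Proposition \ref{complete}.
\end{proof}

For Theorem \ref{sharp} we use a cutoff construction; a similar one appears
in \cite[Section 4]{CH}. Fix $F$ and a frame $e$, and let $\tilde v$ be a
smooth function near $0\in\R^k$ with $\tilde v-v=O(|z|^{m+1})$, $m\ge2$.
Let $\chi$ be a smooth compactly supported function on $e_0^\perp$ which
equals $1$ near $0$. For $\zeta\in e_0^\perp$ and
$z_i=\langle\zeta,e_i\rangle$ put
\begin{equation}\label{glue}
F_\eta(e_0+\zeta)=F(e_0+\zeta)+\chi(\zeta/\eta)\,(\tilde v-v)(z).
\end{equation}
Extend $F_\eta$ homogeneously, and by $F$ on the complementary half-space.
Then $\|F_\eta-F\|_{C^m(\Sp^n)}=O(\eta)$. So for small $\eta>0$, $F_\eta$
is an anisotropy whose function $v$ equals $\tilde v$ near $0$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $u$ be a formal solution of (\ref{aff}). The matrix $B(0)$ is not
scalar. After a linear change of $z$ we may assume that
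$v_{ij}(0)=\delta_{ij}$ and that the first coordinate vector is not an
eigenvector of $B(0)$. Regard (\ref{aff}) as two equations for the two
unknowns $u$ and $v$. At $0$, the Jacobian of $(\tr B,\tr B^2)$ with respect
to $(u_{11},v_{11})$ is
\[
\det\begin{pmatrix}1&-B_{11}\\ 2B_{11}&-2(B^2)_{11}\end{pmatrix}
=-2\sum_{j>1}B_{1j}^2\ne0 .
\]
So the system can be solved analytically for $(u_{11},v_{11})$. Given
$m\ge2$, take on $z_1=0$ the Cauchy data of the Taylor polynomials of $u$
and $v$ of degree $m$. The Cauchy--Kovalevskaya theorem gives an analytic
solution $(\tilde u,\tilde v)$. Its $m$-jet at $0$ is determined by the
equations and these data, and so it equals the $m$-jet of $(u,v)$. For the
anisotropy (\ref{glue}), $\tilde u$ gives a local solution of (\ref{sys}),
hence a nonstandard hypersurface with constant $R_1$ and $R_2$. Since $m$
is arbitrary and $\eta$ is arbitrarily small, (1) follows.

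(2) In (\ref{glue}) take $k=n$, $m=2$, and for $\tilde v$ the quadratic
Taylor polynomial of $v$. For $F_\eta$ and each subframe $(e_0,\dots,e_j)$,
the Hessian of $v$ is constant near $0$. Quadratic functions $u$ therefore
give constant matrices $B$ with any $j$ prescribed nonzero real
eigenvalues. The corresponding hypersurfaces (\ref{cyl}), together with
hyperplanes, realize every $n$-tuple.

(3) Take $k=n$, normalize $v_{ij}(0)=\delta_{ij}$, and choose a positive
definite nonscalar matrix $B_0$. Each of the single equations
$\tr B=\tr B_0$ and $\tr B^2=\tr B_0^2$ can be solved for $u_{11}$ near
$B=B_0$. By the Cauchy--Kovalevskaya theorem, each has a local solution
with $B(0)=B_0$. Now use (\ref{cyl}).
\end{proof}

\begin{rem}
We do not classify the local examples for $F\notin\U$. Such a
classification would have to include all isoparametric hypersurfaces of
spheres, for the following reason. Let $\xi:M^n\to\Sp^{n+1}$ be a
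hypersurface with unit normal $\mathbf n$ and shape operator $T$. Fix
$p\in M$, and let $\pi$ be the orthogonal projection onto
$\mathbf n(p)^\perp\cong\R^{n+1}$. Near $p$, the map $\pi\xi$ is a strictly
convex hypersurface whose support function agrees with $1$ to second order
at $\xi(p)$. By (\ref{glue}) with $m=2$, a piece of it lies in a Wulff
shape, so that $\phi\circ\nu=\pi\xi$. For large $t$, the map
$x=-\pi(t\xi+\mathbf n)$ satisfies $dx=-d(\phi\circ\nu)\circ(tI-T)$. Hence
it is a hypersurface with $S_F=(tI-T)^{-1}$, and it is anisotropic
isoparametric exactly when $\xi$ is isoparametric near $p$.
\end{rem}

\end{document}
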